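# Wiretap Channels with Causal State Information at Alice and Bob: The Secrecy Capacity Is Uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract**—Consider the finite memoryless wiretap channel whose state is known to both the encoder and the decoder. If the encoder knows the state *non-causally*, the secrecy capacity has a single-letter formula. For *causal* state, the problem posed by Chia and El Gamal, only bounds and special cases have been known. We show that no such formula exists: no algorithm computes the causal secrecy capacity to a prescribed accuracy (Theorem 1). This holds for secret messages and secret keys, under weak and strong secrecy. It holds even if the legitimate receiver is more capable than the eavesdropper in every state, although the less noisy case has a single-letter solution. Computing the capacity is equivalent to the halting problem (Theorem 2), and every algorithmically generated family of converse bounds is loose for some channel.

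**Index Terms**—wiretap channel, channel state information, causal coding, secret key agreement, secrecy capacity, uncomputability

## I. Introduction

This paper concerns the wiretap channel (WC) whose channel state information (CSI) is known to the decoder (Bob) and, causally, to the encoder (Alice), but not to the eavesdropper (Eve). The WC without state was introduced by Wyner [1], and Csiszár and Körner [2] gave a single-letter formula for its secrecy capacity. The search for a counterpart with CSI began with the non-causal case, in the work of Chen and Vinck [3] and Liu and Chen [4]. It led to the superposition codes of Goldfeld, Cuff and Permuter [5] and Bunin *et al.* [6].

Alice can use the state in two ways: she can adapt her input to it, and she can extract from it a key shared with Bob. Chia and El Gamal [7] combined the two for *causal* CSI at Alice and Bob, and proved their scheme optimal when Bob is less noisy than Eve in every state. Related schemes are due to Khisti, Diggavi and Wornell [8] and Fujita [9]. Han and Sasaki [10] established the rates of [7] and [9] under strong secrecy, and asked how the two uses of the state are best reconciled. In a sequel [11], they determined the capacity for *non-causal* CSI at Alice and Bob. The general causal case has remained open.

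There were good reasons to expect a formula. Bob knows everything that Alice observes, so no reconciliation is needed. Without secrecy, causal and non-causal CSI give the same capacity in this setting. The causal and non-causal secrecy capacities also agree in all the cases solved in [7].

We show that the causal secrecy capacity is nevertheless uncomputable. The same finite channel thus has a single-letter capacity when Alice sees the state in advance, whereas no algorithm finds its capacity, in general, when she sees the state as it arrives.

Section II states the problem and the main result (Theorem 1).

Section III gives the proof, a reduction from the subgroup tests of Bowen, Chapman, Lubotzky and Vidick [12], [13]. Four lemmas are proved in the appendices.

Section IV draws the consequences for capacity formulas and converse bounds (Theorem 2, Corollaries 1 and 2).

Section V compares the result with earlier work, and Section VI lists what remains open.

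## II. Problem Statement and the Result

A WC with CSI consists of a state distribution $p(s)$ and a transition law $p(y,z|x,s)$ on finite alphabets. The states are i.i.d. and the channel is memoryless. Logarithms are to base 2.

In a causal code of length $N$ and rate $R$,

1. the message $M$ is uniform on $[1:2^{NR}]$;
2. the input $X_i$ is a function of $M$, of Alice's private randomness and of $S^i$;
3. Bob estimates $M$ from $Y^NS^N$.

The rate is achievable if the error probability and the leakage $I(M;Z^N)$ tend to zero. The supremum of achievable rates is the secrecy capacity $C_{\rm CSI\text{-}ED}$.

In *secret key agreement* there is no message. Alice instead computes $M\in[1:2^{NR}]$ from her private randomness and $S^N$, with $H(M)=NR-o(N)$. *Weak secrecy* requires only $I(M;Z^N)=o(N)$. This gives four capacities, of which $C_{\rm CSI\text{-}ED}$ is the smallest and the weak secret-key capacity is the largest.

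Bob is *more capable in every state* if $I(X;Y|S=s)\ge I(X;Z|S=s)$ for every $s$ and every input distribution. He is *less noisy in every state* if the same holds with $X$ replaced by any $U$ such that $U\to XS\to YZ$.

Two formulas are known. For non-causal CSI and every WC [11, Section III],
$$
C_{\rm NCSI\text{-}ED}=\max_{p(u,v,x|s)}\min\bigl[I(V;Y|SU)-I(V;Z|SU)+H(S|ZU),\ I(UV;Y|S)\bigr], \tag{1}
$$
with explicit cardinality bounds. If Bob is less noisy in every state, then [7, Theorem 3], [10]
$$
C_{\rm CSI\text{-}ED}=\max_{p(x|s)}\min\bigl[I(X;Y|S)-I(X;Z|S)+H(S|Z),\ I(X;Y|S)\bigr]. \tag{2}
$$

Whenever a WC is given to an algorithm, its probabilities are rational.

**Theorem 1.** *Let $C$ be any of the four causal capacities. There is no algorithm which, given a WC with CSI at Alice and Bob and a rational number $R$, halts if and only if $C<R$. In particular, no algorithm computes $C$ to a prescribed accuracy. Both statements remain true for the class of WCs in which Bob is more capable in every state.*

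**Remark 1.** The theorem is sharp in two directions. By (1), it fails if "causal" is replaced by "non-causal". By (2), it fails if "more capable" is replaced by "less noisy".

**Remark 2.** The accuracy is part of the input, and the alphabets vary with the instance. We make no claim for a fixed accuracy or for fixed alphabets.

## III. Proof of Theorem 1

We turn a combinatorial problem into a WC and a threshold $R^*$. The construction has three layers.

- Causality forces a sequence $A$, which Eve sees almost completely and of which Bob misses a small part, to be nearly i.i.d.
- A second component of the channel carries arrays of symbols. It is best used for short descriptions of blocks of $A$, one block per entry.
- Eve receives rare hashes of these entries. They leak least when the placement of the blocks solves the combinatorial problem.

We use Shearer's inequality [14] in the following form, which is immediate from the chain rule. If the random index set $I$ is independent of $T,T_1,\dots,T_l$, then
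$$
H(T_I|I,T)\ge\sum_i\Pr\{i\in I\}\,H(T_i|T_1\cdots T_{i-1}T). \tag{3}
$$

### *The combinatorial problem*

**Lemma 1** (Bowen, Chapman, Lubotzky and Vidick [12]; Bowen, Chapman and Vidick [13]). *An algorithm maps each Turing machine to a finitely generated free group, a finite set $\mathcal K$ of its elements and a family $\mathcal D$ of subsets of $\mathcal K$, with the following property. In an action of the group on a finite set, call a point $v$ good if $\{w\in\mathcal K:wv=v\}\in\mathcal D$. If the machine halts, some finite action has only good points. Otherwise there is $\lambda>0$ such that the fraction of good points is at most $1-\lambda$ in every finite action.*

This is [13, Theorem 1.1] composed with the reduction from tailored games to subgroup tests in [12], with the challenges of the test merged into one.

A *tiling system* $\mathcal T$ consists of the following data:

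- a finite simple connected graph with at least two vertices, which are called *sorts*;
- a finite set of *colors*, each of which has a sort;
- an integer $r$; a *row* consists of the *slots* $(a,c)$, where $a\in[1:r]$ and $c$ is a color;
- a list of *constraints*, each a pair of slots of a row whose colors have adjacent sorts.

An *arrangement* with $J$ rows has, for each sort $\sigma$, a set $\mathcal V_\sigma$ of $n=rJ$ *units*. For each edge $\sigma\sigma'$ it has a perfect matching between $\mathcal V_\sigma$ and $\mathcal V_{\sigma'}$. For each color $c$ of sort $\sigma$ it has a bijection $U_c$ from the $n$ slots of color $c$ onto $\mathcal V_\sigma$. We say that the slot $s$ *holds* the unit $U_c(s)$.

A row satisfies a constraint if the two slots hold matched units. The *defect* of an arrangement is the fraction of rows that violate some constraint. We call $\mathcal T$ *solvable* if some arrangement has defect zero, and *obstructed* if the defects are bounded away from zero.

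**Lemma 2.** *From a Turing machine one can compute a sequence of finite lists of tiling systems with the following property. If the machine halts, every list contains a solvable system. Otherwise some list contains only obstructed systems.*

*Proof:* See Appendix A. ∎

### *Construction of the channel*

*1) Colors and parameters.* Given $\mathcal T$, add one *reference* color for each sort. For each edge $\sigma\sigma'$ add two *link* colors, one of sort $\sigma$ and one of sort $\sigma'$. Number all colors $1,\dots,D$, and let $d_\sigma\ge2$ be the number of colors of sort $\sigma$. A *transversal* is a set containing one color of each sort.

An arrangement is extended to the new colors by arbitrary bijections, subject to one rule: the two link slots of an edge that have the same row and the same index $a$ hold matched units.

The parameters are a prime $q$, positive integers $m$ and $k$, and reciprocals of integers $\gamma,\beta,\eta$. Put $\mathbb F=\mathbb F_q$ and
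$$
\xi=\gamma^2,\quad \varepsilon=\xi^{D+3},\quad \theta_c=\frac{c}{2D^2},\quad \tau=\frac{\xi}{8D^3},\quad \kappa=\beta\eta,\quad Q=kq^{2D}.
$$
We require that $D\xi\le1/2$ and that all $\theta_cm$ and $\tau m/2$ are integers.

*2) Eve's view of a symbol $A\in\mathbb F^D$.* The coordinates are indexed by the colors. Eve receives a random subspace $G$ and the coset $A+G$.

- For each color $c$, with probability $\theta_c\kappa$, $G$ is the $c$-th axis (an *axis event*).
- For each sort $\sigma$, with probability $\tau\kappa$, $G$ is spanned by a vector chosen uniformly among those whose nonzero entries are exactly the colors of $\sigma$ (a *line event*).
- Otherwise $G=\{0\}$.

Note that $\Pr\{G\ne\{0\}\}\le\kappa$.

*3) Eve's view of a row.* Each slot contains an element of $\mathbb F^m$. Slots are made *visible* by independent switches.

- Each slot whose color is not a link color has a *main* switch, which is on with probability $1/2$.
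- The two link slots of an edge with the same index $a$ share one such main switch.
- Each slot of color $c$ also has an *extra* switch, which is on with probability $\xi_c=(D+1-c)\xi$.

Eve receives the contents of the slots that have a switch on. A slot of color $c$ is thus visible with probability $z_c=(1+\xi_c)/2$. Put $\rho_\sigma=\prod_{c\in\sigma}(1-z_c)$, the product being over the colors of sort $\sigma$.

Each reference slot is a *single test*, and each constraint is a *pair test*. For a set $K$ of slots, let $\theta(K)$ be the sum of $\theta_c$ over its slots. Put $\gamma_t=1$ for a single test $t$ and $\gamma_t=\gamma$ for a pair test.

A test is *open* if none of its slots is visible. An open test $t$ fires with probability $\varepsilon\gamma_t$, independently of everything else. Eve then receives a uniformly random function into $\mathbb F^{(\theta(t)+\tau/2)m}$, together with its value on the contents of $t$.

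*4) The WC.* The state is a pair $S=(S^a,S^b)$ of independent variables. With probability $\eta$ we have $S^a=\perp$, and the time is called *free*. Otherwise $S^a$ is uniform on $\mathbb F^D$. The *gate* $S^b\in\{0,1\}$ equals 1 with probability $\kappa/(rm)$. We identify the state alphabet $\mathcal S$ with a cyclic group.

The input consists of $A'\in\mathbb F^D$, $V\in\mathbb Z_Q$, the contents $W$ of one row, and $X^+\in\mathcal S^k$. Put $A=A'$ at a free time and $A=S^a$ otherwise.

Bob's output is $Y=(Y_0,X^+)$. The part $Y_0$ contains $W$ if the gate is 1. At a free time it also contains one of the following:

- with probability $1-\beta$, the symbol $A$;
- with probability $\beta$, the pair $(g,V+g(A))$, where $g:\mathbb F^D\to\mathbb Z_Q$ is a uniformly random function.

Let $Z_0$ consist of the gate, the view of $A$ described in 2), and, if the gate is 1, the view of $W$ described in 3). Eve's output $Z$ is $Z_0$, with the view of $A$ erased with probability $1/k$, together with one uniformly chosen component of $X^+$.

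Each receiver learns the random choices made in forming its own output. In an entropy of outputs, these choices are always conditioned on.

*5) The threshold.* In an arrangement, call a unit *hit* if a visible slot holds it. Let $o_t$ be the probability that the test $t$ is open. Let $w_t$ be the probability that it is open and holds a unit that is not hit, computed in a row that satisfies the constraints.

For a single test of sort $\sigma$, $w_t=\rho_\sigma$. For a pair test of sorts $\sigma,\sigma'$, the switches of the two units are distinct, except that matched units share one main switch. So $w_t$ does not depend on the arrangement. Without the extra switches, the probability in question would be
$$
2^{-d_\sigma-1}+2^{-d_{\sigma'}-1}-2^{-d_\sigma-d_{\sigma'}}\bigl(1+\mathbf 1\{\text{the two units are matched}\}\bigr). \tag{4}
$$
Define
$$
b_0=\sum_c\theta_cz_c+\tau\sum_\sigma(1-\rho_\sigma),\qquad
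b_1=\frac1r\sum_{t\text{ in one row}}\gamma_t\Bigl(\theta(t)o_t+\frac{\tau w_t}2\Bigr),
$$
$$
\psi=D(1-2/\sqrt m)-b_0-\varepsilon b_1,
$$
$$
R^*=H(S^a)+(k-1)\log|\mathcal S|+\kappa\log Q+\bigl[(\eta-\kappa-1)D+\mathbb E\dim G+\kappa\psi\bigr]\log q .
$$

**Lemma 3.** *In this WC, Bob is more capable in every state.*

*Proof:* Fix the state and an input distribution. Let $X^\circ$ consist of $X^+$ and, if the gate is 1, of $W$. Bob sees $X^\circ$. At a time that is not free, $Z$ is a degraded version of $X^\circ$, and the claim follows. At a free time,
$$
I(X;Z)\le H(X^\circ)+(1-1/k)H(A|X^\circ).
$$
Given $X^\circ$, write $V$ as a function of $A$ and of a variable independent of $A$. For each value of that variable, the map $A\mapsto V+g(A)$ is injective except with probability at most $q^{2D}/Q=1/k$. Hence $H(V+g(A)|g,X^\circ)\ge(1-1/k)H(A|X^\circ)$, which gives $I(X;Y)\ge I(X;Z)$. ∎

**Lemma 4.**

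*A) If $\mathcal T$ is solvable, then $C_{\rm CSI\text{-}ED}\ge R^*$ for all values of the parameters.*

*B) If $\mathcal T$ is obstructed, then the weak secret-key capacity is less than $R^*$ for some values of the parameters.*

Theorem 1 follows from these lemmas. Suppose that an algorithm halts exactly when $C<R$. Given a Turing machine, run this algorithm in parallel on all systems of Lemma 2, all parameter values and all rationals $R<R^*$. Stop as soon as every system of some list has had a halting run. By Lemmas 2 and 4, this happens if and only if the machine does not halt. This is impossible, because the non-halting machines cannot be enumerated. By Lemma 3, only channels in the stated class are used.

It remains to prove Lemma 4. We use the following notation for a sequence $A=(A_1,\dots,A_N)$ and the contents $W$ of $J$ rows, with $n=rJ$:

- $L=nm\log q$ is the number of bits in the slots of one color;
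- $E=(G_i,A_i+G_i)_{i\le N}$ is Eve's view of $A$;
- $B=(P,(A_i)_{i\notin P})$, where the set $P$ contains each time with probability $\kappa$, independently of everything else;
- $\Gamma$ is the set of visible slots, and $\bar Z$ consists of $W_\Gamma$ and the hash values;
- $A^{(c)}$ is the sequence of $c$-th coordinates of $A$, and $W^{(c)}$ is the contents of the slots of color $c$.

### *Case A): $\mathcal T$ is solvable*

*Encoding scheme.* Fix an arrangement with defect zero. Cut time into frames, each made of $n$ groups of $m/\kappa$ times. For every sort, identify its units with these groups.

Alice chooses $A_i'$ and $V_i$ independently and uniformly. Then $A$ is i.i.d. uniform and independent of the free times. At the end of a frame she fills $J$ rows. Into a slot $s$ of color $c$ she puts $\Pi$ times the vector of $c$-th coordinates of $A$ in the group $U_c(s)$, where $\Pi$ is a fixed $m\times(m/\kappa)$ matrix.

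The rows join a queue and are sent when the gate is 1; zeros are sent if the queue is empty. Rows and gates arrive at the same rate. So, in expectation, all but $o(N)$ rows are sent within $N$ uses.

Finally, Alice sets $X^+_{i,l}=M_{i,l}+S_i$ with independent uniform $M_{i,l}\in\mathcal S$. Let $\mathbf M$ collect all $A_i'$, $V_i$ and $M_{i,l}$. It is independent of $S^N$, and the encoder is causal.

*Evaluation of the rate.* Apply the strong secrecy theorem [15, Theorem 17.11] to the stateless WC from $\mathbf M$ to $(Y^NS^N,Z^N)$. It gives $NC_{\rm CSI\text{-}ED}\ge I(\mathbf M;Y^NS^N)-I(\mathbf M;Z^N)$. Given $\mathbf M$, Eve's components of $X^+$ determine $S^N$, so $H(Z^N|\mathbf M)=NH(S)$. Therefore
$$
NC_{\rm CSI\text{-}ED}\ge NH(S)+(k-1)N\log|\mathcal S|+H(Y_0^N|S^N)-H(Z_0^N).
$$
The masks $V_i$ hide $A_i$ from Bob at the free times when he does not receive it. Hence, with $W$ denoting the rows sent, and conditioning their entropies on the gates,
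$$
H(Y_0^N|S^N)=(\eta-\kappa)ND\log q+\kappa N\log Q+H(W|B),
$$
$$
H(Z_0^N)=NH(S^b)+N(D-\mathbb E\dim G)\log q+H(\bar Z|E).
$$
Since $L$ is $\kappa\log q$ times the frame length, it suffices to show that $H(W|B)-H(\bar Z|E)\ge\psi L$ for one frame.

The number of times of $P$ in a group has mean $m$ and variance at most $m$. A uniformly random $m\times l$ matrix has expected rank at least $\min(m,l)-1$. So for some $\Pi$, every slot has entropy at least $(m-\sqrt m-1)\log q$ given $B$. The slots are independent given $B$, and hence $H(W|B)\ge D(1-2/\sqrt m)L$.

Given $E$, each axis event or line event hides one element of $\mathbb F$. To determine the visible slots, it suffices to list

- for each visible slot of color $c$, the elements hidden by events on axis $c$ in its group;
- for each hit unit of sort $\sigma$, the elements hidden by line events of sort $\sigma$ in its group.

This takes $b_0L$ bits on average. If a test fires and all its units are hit, we also list the elements hidden by the axis events of its slots, $\theta(t)m$ on average. If it fires and some unit is not hit, we list the hash value, which has $(\theta(t)+\tau/2)m$ elements. The tests thus take $\varepsilon b_1L$ bits on average. So $H(\bar Z|E)\le(b_0+\varepsilon b_1)L$, which completes Case A). ∎

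### *Case B): $\mathcal T$ is obstructed*

Fix a small $\gamma$ and put $\nu=\varepsilon^2$. Choose $q$ with $\log q\ge1/\nu$, and an admissible $m\ge\nu^{-4}$. Then choose $\beta$, $\eta$ and $1/k$ sufficiently small, in this order.

Suppose that the weak secret-key capacity is at least $R^*$. We shall construct an arrangement whose defect tends to zero as $\gamma\to0$. For small $\gamma$ this contradicts the hypothesis. All constants in $O(\cdot)$ depend only on $\mathcal T$.

We need to compare views whose erasure pattern depends on the data with views whose pattern does not.

**Lemma 5** (Decoupling lemma). *Let $G_1,\dots,G_N$ be i.i.d. subspaces of $\mathbb F^D$, each nonzero with probability at most $\kappa$. Let them be jointly distributed with $(A,T)$, and put $I_0=I(G^N;AT)$. If $G^N$ is replaced by an independent copy, then $H(T|(G_i,A_i+G_i)_{i\le N})$ changes by at most*
$$
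3I_0+2(2+D\log q)(\kappa N)^{3/4}I_0^{1/4}.
$$

*Proof:* See Appendix B. ∎

*1) Reduction to a source problem.*

By Fano's inequality there are codes with $N\to\infty$ such that
$$
NR^*-o(N)\le I(M;Y^NS^N)-I(M;Z^N)\le I(MS^N;Y^NS^N)-I(MS^N;Z^N).
$$
The second step uses $H(S^N|M)\ge I(S^N;Z^N|M)$.

Lemma 3 gives $I(X^N;Y^N|MS^N)\ge I(X^N;Z^N|MS^N)$. Indeed, replacing $Z_i$ by $Y_i$, one time after another, changes the mutual information by $I(X_i;Y_i|\cdot)-I(X_i;Z_i|\cdot)\ge0$. Hence
$$
NR^*-o(N)\le NH(S)+H(Y^N|S^N)-H(Z^N).
$$
Next, $H(Y^N|S^N)\le H(Y_0^N|S^N)+H(X^{+N})$. By (3),
$$
H(Z^N)\ge H(Z_0^N)+H(X^{+N})/k-Nc_1/k,
$$
where $c_1$ does not depend on $k$. Since $H(X^{+N})\le kN\log|\mathcal S|$, we obtain
$$
NR^*-o(N)\le NH(S^a)+(k-1)N\log|\mathcal S|+H(Y_0^N|S^N)-H(Z_0^N|S^{b,N})+Nc_1/k. \tag{5}
$$
The two output entropies are averages over the gate sequence of quantities bounded by a multiple of $N$. So we may fix a gate sequence that has $J=\kappa N/(rm)+o(N)$ ones and for which (5) holds conditionally. From now on we condition on it. Then $L=\kappa N\log q+o(N)$.

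Causality is used only in the next estimate. Given the past states and Alice's private randomness, $A_i$ is uniform with probability $1-\eta$ and takes a fixed value with probability $\eta$. Its $\chi^2$-divergence from the uniform law is therefore at most $\eta^2q^D$. Hence
$$
\Delta:=ND\log q-H(A)\le2\eta^2q^DN\le\nu L, \tag{6}
$$
provided that $\eta$ is small in terms of $\beta$.

Let $\Phi$ be the set of free times, and let $P'\subset\Phi$ be the times at which Bob does not receive $A_i$. Put $B'=(P',(A_i)_{i\notin P'})$ and
$$
\Delta'=(\eta-\kappa)ND\log q-H(A_{\Phi\setminus P'}|S^{a,N},P')\ge0.
$$
Then
$$
H(Y_0^N|S^{a,N})\le(\eta-\kappa)ND\log q-\Delta'+\kappa N\log Q+H(W|B'),
$$
$$
H(Z_0^N)\ge N(D-\mathbb E\dim G)\log q-\Delta+H(\bar Z|E).
$$
Substituting these into (5) gives, for large $k$ and $N$,
$$
H(W|B')-H(\bar Z|E)\ge\psi L+\Delta'-O(\nu L). \tag{7}
$$
Since $H(W)\le DL$ and $\psi\ge1$, it follows that $\Delta'\le DL$.

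Now $H(A|\Phi)=(1-\eta)ND\log q+H(A_\Phi|S^{a,N})$, so $I(\Phi;A)\le\kappa ND\log q+\Delta'$. Hence $I(\Phi;AW)\le4DL$.

The set $P'$ is obtained by looking at the i.i.d. indicator sequence of $\Phi$ on an independent random set of density $\beta$. By (3), $I(P';AW)\le\beta I(\Phi;AW)\le4\beta DL$. For small $\beta$, Lemma 5 therefore lets us replace $B'$ by $B$ in (7), at a cost of $\nu L$. Thus
$$
H(W|B)-H(\bar Z|E)\ge(D-b_0-\varepsilon b_1)L-O(\nu L). \tag{8}
$$
The rest of the proof uses only (6), (8) and $\kappa N\log q=L+O(\nu L)$. The joint law of $(A,W)$ is otherwise arbitrary.

*2) Each color describes its own coordinate.*

**Lemma 6** (Layering lemma). *Let $(A,T)$ be independent of $G^N$ and $P$, and let $F$ be a transversal. Then*
$$
H(T|E)\ge H(T|A)+\sum_c\bigl(\theta_c+\tau\mathbf 1\{c\in F\}\bigr)I(T;A^{(c)}|B,A^{(<c)})-O(\nu L).
$$

*Proof:* See Appendix C. ∎

Define the nonnegative quantities
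$$
\delta_0=DL-H(W|B),\qquad\delta_d=H(W^{(\le d)}|B,A^{(\le d)})\quad(1\le d\le D),\qquad\delta=\sum_{d=0}^D\delta_d.
$$
We have $H(W^{(c)})\le L$ and $H(A^{(c)}|B)\le L+O(\nu L)$ for each $c$. Therefore
$$
H(W^{(\le d)}|B,A^{(<e)})\ge(d-e+1)L-\delta_0-O(\nu L)\qquad(e\le d). \tag{9}
$$
Take $d=e=c$, and subtract $H(W^{(<c)}|B,A^{(<c)})$ and $H(W^{(c)}|B,A^{(\le c)})$. This gives
$$
I(W^{(c)};A^{(c)}|B,A^{(<c)})\ge L-\delta-O(\nu L). \tag{10}
$$

The switches form families: the main switches of one non-link color or of one edge, and the extra switches of one color. Replace each family by a single switch, with the same probability, that acts on all its slots at once. The visible set then becomes a random union $\mathbf K$ of whole colors. Applying (3) to one family after another gives
$$
H(W_\Gamma|E)\ge\mathbb E_{\mathbf K}H(W_{\mathbf K}|E). \tag{11}
$$

Apply Lemma 6 to $T=W_{\mathbf K}$, with a transversal that contains a color of $\mathbf K$ from each sort that $\mathbf K$ meets. Put $\theta_0=0$ and $\theta_{D+1}=1$. Summation by parts and (10) give
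$$
\mathbb E_{\mathbf K}H(W_{\mathbf K}|E)\ge\sum_{e=1}^{D+1}(\theta_e-\theta_{e-1})\,\mathbb E_{\mathbf K}H(W_{\mathbf K}|B,A^{(<e)})+\tau\sum_\sigma(1-\rho_\sigma)(L-\delta)-O(\nu L).
$$
By (3), with $z_{D+1}=0$,
$$
\mathbb E_{\mathbf K}H(W_{\mathbf K}|B,A^{(<e)})\ge\sum_d(z_d-z_{d+1})H(W^{(\le d)}|B,A^{(<e)}).
$$
Use (9) for $e\le d$, the definition of $\delta_d$ for $e=d+1$, and nonnegativity otherwise. We have
$$
\sum_{e\le d}(\theta_e-\theta_{e-1})(z_d-z_{d+1})(d-e+1)=\sum_c\theta_cz_c,
$$
and also $(\theta_{d+1}-\theta_d)(z_d-z_{d+1})\ge\theta_1\xi/2$ and $\tau D=\theta_1\xi/4$. The result is
$$
H(W_\Gamma|E)\ge b_0L-\frac{\delta_0}2+\frac{\theta_1\xi}4\sum_{d\ge1}\delta_d-O(\nu L).
$$
Comparison with (8) yields
$$
\frac{\theta_1\xi}4\,\delta+H(\bar Z|E,W_\Gamma)\le\varepsilon b_1L+O(\nu L). \tag{12}
$$
From (12) and (8) we obtain
$$
\delta=O(\varepsilon/\xi)L,\qquad H(W_\Gamma|E)\le b_0L+O(\varepsilon L). \tag{13}
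$$

*3) An approximate rank function.*

Let $\omega=(A,W,G^N)$ and $u=\tau m\log q$. For a set $K$ of slots, define the following functions of $\omega$:
$$
\hat h(K)=-\log p(W_K|E),\qquad h(K)=\frac{\hat h(K)-\theta(K)m\log q}{u}.
$$
Put $h(K|K')=h(K\cup K')-h(K')$. Thus $h$ measures Eve's uncertainty at the sample point $\omega$, after the contribution of the axis events has been removed.

**Lemma 7** (Rank lemma). *There is $e(\omega)\ge0$, with $\mathbb Ee=O(\xi)n$, such that the following hold for all sets of slots simultaneously, up to an additive error $e(\omega)$:*

1. *$h$ is submodular and monotone, and $h(K)\le|K|$;*
2. *$h(K)=|K|$ if the colors of $K$ lie in a transversal;*
3. *$h(K)=n$ if $K$ is the set of all slots of one sort.*

*Moreover, $\mathbb Eh(\Gamma)\le n\sum_\sigma(1-\rho_\sigma)+O(\xi)n$.*

*Proof:* See Appendix D. ∎

*4) The single tests.*

Order the tests of all rows. For an open test $t$, let $i_t$ be minus the logarithm of the conditional probability of its contents. The conditioning is on $E$, $W_\Gamma$, the switches, and the firing decisions, functions and hash values of the earlier tests. Put
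$$
g_t=\frac{i_t-\theta(t)m\log q}{u}.
$$
Let $C_1$ and $C_2$ be the sums of $\min(1/2,g_t)$ over the open single tests and the open pair tests, respectively.

If $f$ is a uniformly random function into a set of size $2^\ell$, Jensen's inequality gives
$$
H(f(T)|f)\ge-\mathbb E\log\bigl(p(T)+2^{-\ell}\bigr)\ge\mathbb E\min(\ell,-\log p(T))-1.
$$
Apply this to each term in the chain rule for $H(\bar Z|E,W_\Gamma)$, and compare with (12). The terms containing $\theta(t)$ cancel. With $\bar\rho=\sum_\sigma\rho_\sigma$, we get
$$
\mathbb E(C_1+\gamma C_2)\le\frac{n\bar\rho}2+\frac\gamma2\sum_{t\text{ pair}}w_t+O(\xi)n, \tag{14}
$$
where the sum now runs over all rows.

Write $\alpha\lesssim\alpha'$ if $\mathbb E(\alpha-\alpha')^+=O(\xi)n$. Let $\mathcal J$ be any random set of open tests with pairwise disjoint slots, and let $K(\mathcal J)$ be the set of these slots. We claim that
$$
h(K(\mathcal J)|\Gamma)\lesssim\sum_{t\in\mathcal J}g_t. \tag{15}
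$$
It suffices to prove this in expectation for the set $\mathcal J$ that violates it most, since the empty set gives equality. Describe $\mathcal J$ with $O(n)$ bits and all hash values with $O(\varepsilon L)$ bits on average. Then describe the contents of each $t\in\mathcal J$ with code length $i_t$. This shows that
$$
\mathbb E\bigl[-\log p(W_{K(\mathcal J)}|E,W_\Gamma)\bigr]\le H(\mathcal J,W_{K(\mathcal J)}|E,W_\Gamma)\le\mathbb E\sum_{t\in\mathcal J}i_t+O(\varepsilon L),
$$
and (15) follows. Apply (15) to the tests with $g_t<0$, one constraint at a time. By monotonicity,
$$
\sum_{t\text{ open pair}}(-g_t)^+\lesssim0. \tag{16}
$$

Let $\mathcal B$ be the set of reference slots, and $\mathcal B_\sigma$ those of sort $\sigma$. Let $\mathcal O$ be the set of open single tests with $g_t\ge1/2$, and put $\mathcal R=\mathcal B\setminus\mathcal O$. By (15) and Lemma 7,
$$
2C_1\gtrsim2h(\mathcal R|\Gamma)+|\mathcal O|\gtrsim h(\mathcal R|\Gamma)+h(\mathcal B|\Gamma). \tag{17}
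$$
Also $\mathbb Eh(\mathcal B|\Gamma)\ge|\mathcal B|-\mathbb Eh(\Gamma)-O(\xi)n\ge n\bar\rho-O(\xi)n$. So $\mathbb EC_1\ge n\bar\rho/2-O(\xi)n$. Since $\xi=\gamma^2$, (14) gives
$$
\mathbb EC_2\le\frac12\sum_{t\text{ pair}}w_t+O(\gamma)n. \tag{18}
$$
On the other hand, (14) and (16) give $\mathbb EC_1\le n\bar\rho/2+O(\gamma)n$. By (17), this forces $\mathbb Eh(\mathcal R|\Gamma)=O(\gamma)n$ and $\mathbb E|\mathcal O|\le n\bar\rho+O(\gamma)n$.

Up to the error of Lemma 7, we have $h(\Gamma|\mathcal R)=h(\Gamma)+h(\mathcal R|\Gamma)-|\mathcal R|$ and $|\mathcal R|\le h(\Gamma)+h(\mathcal R|\Gamma)$. Therefore
$$
\mathbb Eh(\Gamma|\mathcal R)=O(\gamma)n,\qquad\mathbb E|\mathcal R|\le n\sum_\sigma(1-2^{-d_\sigma})+O(\gamma)n. \tag{19}
$$

*5) Extraction of the bijections.*

From now on $o(n)$ refers to $\gamma\to0$, uniformly in the other parameters. Write $\alpha\approx\alpha'$ if $\mathbb E|\alpha-\alpha'|=o(n)$. Write $K\sim K'$ if $h(K|K')\approx0\approx h(K'|K)$. By Lemma 7, this relation is preserved under boundedly many unions, and it implies $h(K)\approx h(K')$.

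A *uniform* subset of a color is one that is uniformly distributed, given $\omega$, over all subsets of its $n$ slots. The set $I_c$ of slots of color $c$ whose main switch is on is uniform. Within one sort, the sets $I_c$ are independent.

For a set $I$ of slots of a color $c$ of sort $\sigma$, let $\Lambda_c(I)$ be a subset $K\subset\mathcal B_\sigma$ that minimizes
$$
|K|+\gamma^{-1/2}h(I|K).
$$
It depends only on $\omega$ and $I$. Comparison with $K=\mathcal B_\sigma$ shows that $h(I|\Lambda_c(I))\approx0$.

For $K,K'\subset\mathcal B$, parts 1 and 2 of Lemma 7 give
$$
h(I|K\cap K')\le h(I|K)+h(I|K')+O(e).
$$
Comparison with $K=\Lambda_c(I_c)\cap\mathcal R$, together with (19), therefore gives $\mathbb E|\Lambda_c(I_c)\setminus\mathcal R|=O(\gamma^{1/2})n$.

For $s\in\mathcal B_\sigma$, let $p_{s,c}=\Pr\{s\in\Lambda_c(I_c)|\omega\}$. By independence and (19),
$$
\mathbb E\sum_\sigma\sum_{s\in\mathcal B_\sigma}\Bigl(2^{-d_\sigma}-\prod_{c\in\sigma}(1-p_{s,c})\Bigr)\le o(n). \tag{20}
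$$
If $\bar I_c$ is the complement of $I_c$ in its color, then $\Lambda_c(I_c)\cup\Lambda_c(\bar I_c)$ spans the whole color, up to $o(n)$. So it has size $\approx n$, and hence $\sum_s(1/2-p_{s,c})^+\approx0$.

We may thus replace $p_{s,c}$ by $\max(p_{s,c},1/2)$ in (20). Each summand is then at least $2^{1-d_\sigma}(p_{s,c}-1/2)^+$, for every $c\in\sigma$. It follows that $\mathbb E|\Lambda_c(I)|\le n/2+o(n)$ for uniform $I$. Since $h(\Lambda_c(I)|I)\approx|\Lambda_c(I)|-|I|$, we conclude that
$$
\Lambda_c(I)\sim I\qquad\text{for every uniform }I. \tag{21}
$$

Fix $c$ and drop it from the notation. Let $I,I',I''$ be uniform, with any joint law. By (21) and part 2 of Lemma 7, each union of some of the sets $\Lambda(I),\Lambda(I'),\Lambda(I'')$ has approximately the size of the corresponding union of $I,I',I''$. By inclusion–exclusion, corresponding cells of the two Venn diagrams have approximately equal sizes. We apply this three times.

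First, take $I,I'$ independent and $I''=I\triangle I'$. No slot lies in an odd number of these three sets. So only $o(n)$ slots, on average, lie in an odd number of their images.

Put $f_s(I)=(-1)^{\mathbf 1\{s\in\Lambda(I)\}}$. This is the linearity test of [16], and we use its Fourier analysis [17]. Given $\omega$,
$$
\mathbb E f_s(I)f_s(I')f_s(I\triangle I')=\sum_K\hat f_s(K)^3\le\max_K\hat f_s(K).
$$
So there are sets $K_s$, depending on $\omega$, such that $f_s(I)=(-1)^{|K_s\cap I|}$ for all but $o(n)$ slots $s$ on average.

Second, obtain $I'$ from $I$ by changing the membership of each slot independently with probability $p$. Then $\mathbb E|\Lambda(I)\triangle\Lambda(I')|=pn+o(n)$, that is,
$$
\mathbb E\sum_s\tfrac12\bigl(1-(1-2p)^{|K_s|}\bigr)=pn+o(n).
$$
The choice $p=1/2$ shows that all but $o(n)$ of the sets $K_s$ are nonempty. The choice $p=1/4$ then shows that all but $o(n)$ are singletons. Hence there is a map $\pi$ from $\mathcal B_\sigma$ to the slots of color $c$, depending on $\omega$, such that $|\Lambda(I)\triangle\pi^{-1}(I)|\approx0$ for uniform $I$.

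Third, let $K$ be the set of slots outside the image of $\pi$, and take $I'=I\triangle K$. This set is uniform and $\pi^{-1}(I')=\pi^{-1}(I)$. Therefore
$$
|K|=|I\triangle I'|\approx|\Lambda(I)\triangle\Lambda(I')|\approx0.
$$
Changing $|K|$ values makes $\pi$ a bijection. Let $U_c$ be its inverse. Then
$$
U_c(I)\sim I\qquad\text{for every uniform subset }I\text{ of color }c. \tag{22}
$$

For each $\omega$ we now have an arrangement. Its units are $\mathcal V_\sigma=\mathcal B_\sigma$, and its bijections are the $U_c$. Two units are matched if they are held by link slots that share a main switch.

*6) The pair tests.*

Let $\mathcal H=\bigcup_cU_c(I_c)$. The extra switches uncover only $O(\xi)n$ slots on average, so (22) gives $\mathcal H\sim\Gamma$.

Fix a constraint and a transversal $F$ containing its two colors. Let $\mathcal H_F$ be the set of slots with colors in $F$ that hold a unit of $\mathcal H$. It is the union of the sets $U_f^{-1}U_c(I_c)$, where $f\in F$ and $c$ has the same sort as $f$. Each of these sets is uniform, so (22) gives $\mathcal H_F\sim\mathcal H\sim\Gamma$. By part 2 of Lemma 7,
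$$
h(K|\Gamma)\approx|K\setminus\mathcal H_F|
$$
for every random set $K$ with colors in $F$.

Let $\mathcal J$ be the set of open tests of this constraint that hold a unit outside $\mathcal H$ and have $g_t<1/2$. Then $|K(\mathcal J)\setminus\mathcal H_F|\ge|\mathcal J|$, whereas (15) gives $h(K(\mathcal J)|\Gamma)\lesssim|\mathcal J|/2$. So $|\mathcal J|\approx0$. Together with (16), this yields
$$
\mathbb EC_2\ge\tfrac12\,\mathbb E\#\{\text{open pair tests holding a unit outside }\mathcal H\}-o(n).
$$
The switches are independent of $\omega$. By (4), given $\omega$, a pair test is counted here with probability $w_t+O(\xi)$ if its constraint is satisfied. If the constraint is violated, the probability is at least $w_t+2^{-D}-O(\xi)$.

By (18), the expected number of violated constraints is therefore $o(n)$. Some $\omega$ gives an arrangement with defect $o(1)$. This completes Case B), and with it the proof of Theorem 1. ∎

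## IV. Secrecy Capacity Results

We first locate the problem exactly. A deterministic causal strategy of length $N$ is a list of maps $\mathcal S^i\to\mathcal X$, $i\le N$. Regard it as the input of a stateless WC with outputs $Y^NS^N$ and $Z^N$. Let $C_N$ be the secrecy capacity of this finite WC. It is computable from the formula of [2].

**Theorem 2.** *We have $C_{\rm CSI\text{-}ED}=\sup_NC_N/N$. Computing $C_{\rm CSI\text{-}ED}$ to a prescribed accuracy is Turing equivalent to the halting problem.*

*Proof:* Achievability of $C_N/N$ follows from [15, Theorem 17.11]. Conversely, a causal encoder selects a deterministic strategy from $M$ and the private randomness. So Fano's inequality gives $NR\le C_N+o(N)$ for every achievable $R$.

The statement $C_{\rm CSI\text{-}ED}>R$ can thus be verified by a search, and a halting oracle computes the capacity. Conversely, given an oracle for the capacity, the proof of Theorem 1 enumerates the non-halting machines. This decides the halting problem. ∎

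Call a function of the channel *effective* if an algorithm computes it to any prescribed accuracy. By uniform continuity of entropy, this includes every expression obtained from linear combinations of entropies by maxima and minima over probability simplices of computable dimension. The right-hand sides of (1) and (2) are examples.

**Corollary 1.** *Let $f_1,f_2,\dots$ be effective upper bounds on $C_{\rm CSI\text{-}ED}$, computed by a single algorithm. Then $\inf_lf_l>C_{\rm CSI\text{-}ED}$ for some WC in which Bob is more capable in every state.*

*Proof:* Otherwise a search for $l$ with $f_l<R$ would contradict Theorem 1. ∎

**Corollary 2.** *No effective formula equals $C_{\rm CSI\text{-}ED}$, whether it is single-letter or uses a computable number of letters. Moreover, no algorithm finds, from a WC and $\epsilon>0$, a length $N$ such that $C_N/N\ge C_{\rm CSI\text{-}ED}-\epsilon$.*

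*Proof:* Either would make the capacity computable. ∎

## V. Comparison with the Previous Results

The closest results are the capacity theorems of [7], [10] and [11], and the uncomputability theorems known for other models.

- Chia and El Gamal [7] gave lower and upper bounds for the present problem. Han and Sasaki [10], [11] strengthened the secrecy criterion and enlarged the achievable regions. Corollaries 1 and 2 show that no effective refinement of these bounds can close the gap in general.

- Replacing $Y$ by $YS$ makes the present model a special case of CSI at Alice only [10, Remark 1], so Theorem 1 also applies there. In our channels Bob has no uncertainty about the state, and by (1) the non-causal problem is solved. The difficulty is due to causality, which enters through (6).

- Lapidoth, Ni and Wang [18] study the equivalence of causal and non-causal CSI in networks whose receivers know the state. Under a secrecy constraint, the two capacities differ even in whether they can be computed.

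- Uncomputable capacities are known for channels with memory [19], [20], and Agarwal [21] used undecidability to exclude finite-letter formulas for such channels. Li [22] proved that exact solvability of network coding problems is undecidable. Our channels are finite and memoryless, have one sender and one legitimate receiver, and allow vanishing error.

- The undecidable input to our proof is entirely due to [12], [13], which build on [23]. The free times are modeled on the memory with defects of Kuznetsov and Tsybakov [24]. Treating information densities as an approximate rank function parallels the correspondence between entropy and Kolmogorov complexity in [25]. The channel construction, and the extraction of permutations from an arbitrary near-optimal code, are the contributions of this paper.

## VI. Concluding Remarks

The question of how best to combine the two uses of a causal state has no effective general answer, even when Bob knows the state and is more capable than Eve. Effective capacity formulas must rely on further structure, such as the less noisy condition in (2).

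Two questions remain. Our channels have large alphabets, and we do not know whether the theorem holds for alphabets of a fixed size. The gap between the two cases of Lemma 4 is also very small, and we do not know whether the capacity can be computed to within some fixed additive constant.

## Appendix A: Proof of Lemma 2

Take $\mathcal K$ and $\mathcal D$ from Lemma 1. Let $\mathcal W$ consist of the empty word and all suffixes of the reduced words in $\mathcal K$. The *type* of a point $v$ is the equivalence relation $wv=w'v$ on $\mathcal W$. Call an equivalence relation on $\mathcal W$ *good* if the class of the empty word meets $\mathcal K$ in a member of $\mathcal D$. Let $b$ be $|\mathcal W|^2$ times the number of equivalence relations on $\mathcal W$.

The sorts are $o$, $*$, and $g',g''$ for each generator $g$. The edges are $o*$ and the triangles $og'$, $g'g''$, $g''o$. Matchings along these edges define an action on $\mathcal V_o$, in which $g$ acts by going round its triangle. Every finite action arises in this way.

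The *tile* of a good relation $p$ is the following graph.

- It has one vertex $[w]$ of sort $o$ for each class of $p$. The class of the empty word is the *root*.
- For each word $gw\in\mathcal W$, it has a path from $[w]$ to $[gw]$ through two new vertices, of sorts $g'$ and $g''$ in this order.
- For each word $g^{-1}w\in\mathcal W$, it has such a path from $[g^{-1}w]$ to $[w]$.
- It has one vertex of sort $*$, the *handle*, joined to the root.

A *placement* maps the vertices to units of the same sorts, maps edges to matched pairs, and is injective on the vertices of sort $o$. If the root is sent to $v$, then $[w]$ is sent to $wv$. So a placement with root $v$ exists if and only if $v$ has type $p$, and it is then unique.

For each $r>b$, the list contains one system for each sequence $p_1,\dots,p_{r-b}$ of good relations. Its slots are assigned to the vertices of the $r-b$ tiles as follows.

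- There is one color of sort $*$, whose $a$-th slot is assigned to the handle of the $a$-th tile.
- For each $a$ there is a color of sort $o$, and distinct slots of this color are assigned to the vertices of sort $o$ in the $a$-th tile.
- Every other vertex has a color of its own and is assigned the first slot of that color.

The constraints are the edges of the tiles.

A row without violations gives $r-b$ placements. Over all such rows the handles are distinct, and hence so are the roots. An arrangement with defect $\delta$ therefore gives an action in which at least a fraction $(1-\delta)(1-b/r)$ of the points are good. If the machine does not halt and $b/r<\lambda$, every system of the list is obstructed.

If the machine halts, take an action on $J$ points, all of them good, and form $r$ disjoint copies. The set $\mathcal Wv$ meets $\mathcal Wv'$ for at most $|\mathcal W|^2$ points $v'$, including $v$ itself. Greedy coloring, refined by type, thus partitions the points into at most $b$ classes. Within a class, the type is constant and the sets $\mathcal Wv$ are disjoint.

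Cut each class into groups of exactly $J$ points, discarding fewer than $J$ points per class. At least $r-b$ groups remain. Let $p_a$ be the type of the $a$-th group, and use its $J$ placements for the $a$-th tile in the $J$ rows.

Within each color, the assigned slots receive distinct units. For sort $o$ this follows from the disjointness. For the other sorts it holds because the image of a given vertex determines the root, and the roots are distinct. Extending these assignments to bijections gives an arrangement with defect zero. ∎

## Appendix B: Proof of Lemma 5

Let $\tilde G^N$ be the independent copy. Let $\mathsf J_i$ be the entropy of $A$ given $T$ and the views formed with $G_1,\dots,G_i,\tilde G_{i+1},\dots,\tilde G_N$. Let $T_i$ consist of $T$ and these views at all times other than $i$. Then
$$
\mathsf J_i=H(A_i|T_i,G_i,A_i+G_i)+H(A|T_iA_i)-I(A;G_i|T_iA_i),
$$
$$
\mathsf J_{i-1}=H(A_i|T_i,\tilde G_i,A_i+\tilde G_i)+H(A|T_iA_i).
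$$
Both $I(A;G_i|T_iA_i)$ and $I(G_i;T_iA_i)$ are at most $I(G_i;ATG^{i-1})$. The sum of the latter over $i$ is $I_0$.

Two laws of $(A_i,T_i)$ at total variation distance $x$ are mixtures that share a common component of weight $1-x$. So the corresponding entropies of $A_i$, given any fixed function of $(A_i,T_i)$, differ by at most
$$
xD\log q+h_2(x)\le(2+D\log q)\sqrt x,
$$
where $h_2$ is the binary entropy function.

Let $D_{i,g}$ be the divergence of the law of $(A_i,T_i)$ given $G_i=g$ from its unconditional law. Pinsker's inequality gives $x\le D_{i,g}^{1/2}$. The value $g=\{0\}$ contributes nothing to the first terms of $\mathsf J_i$ and $\mathsf J_{i-1}$. By Hölder's inequality,
$$
|\mathsf J_N-\mathsf J_0|\le I_0+(2+D\log q)\sum_i\sum_{g\ne\{0\}}p(g)D_{i,g}^{1/4}\le I_0+(2+D\log q)(\kappa N)^{3/4}I_0^{1/4}.
$$
The same bound holds with $T$ omitted. Finally,
$$
H(T|\text{view})=H(T|A,G^N)+H(A|\text{view})-H(A|T,\text{view}),
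$$
and the first term changes by at most $I_0$. ∎

## Appendix C: Proof of Lemma 6

We first show that a random line hides little more than an axis. Let $\alpha\in\mathbb F^d$ be jointly distributed with $T'$. Let $\ell$ be the line spanned by an independent uniform vector with nonzero entries. Write $\alpha_{-c}$ for $\alpha$ without its $c$-th coordinate.

A given point other than $\alpha$ lies in $\alpha+\ell$ with probability at most $(q-1)^{1-d}$. Two applications of Jensen's inequality give
$$
\begin{aligned}
H(\alpha|T',\ell,\alpha+\ell)&\le\mathbb E\log\Bigl(1+\frac{(q-1)^{1-d}}{p(\alpha|T')}\Bigr)\\
&\le H(\alpha_c|\alpha_{-c}T')+\mathbb E\log\Bigl(1+\frac{(q-1)^{1-d}}{p(\alpha_{-c}|T')}\Bigr)\\
&\le H(\alpha_c|\alpha_{-c}T')+d.
\end{aligned}
$$

Let $E'$ be the view in which each line event is replaced by an axis event for the color of $F$ of the same sort. Make these replacements one at a time. By the chain rule and the inequality just proved,
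$$
H(A|T,E)\le H(A|T,E')+\tau\kappa ND\le H(A|T,E')+O(\nu L).
$$

Put $\theta'_c=\theta_c+\tau\mathbf 1\{c\in F\}$, so that $\sum_c\theta_c'\le1$. Generate $E'$ by first choosing $P$ and then, at each time in $P$, erasing coordinate $c$ with probability $\theta_c'$.

Order the entries of $A$ by coordinate, and then by time, and apply the chain rule to the erased entries. In each term, reduce the conditioning to $T$, $B$ and all earlier entries. Averaging over the erasures, given $P$, yields
$$
H(A|T,E')\le\sum_c\theta'_cH(A^{(c)}|T,B,A^{(<c)}).
$$
By (6),
$$
H(A|E)\ge\sum_c\theta_c'\kappa N\log q-\nu L\ge\sum_c\theta'_cH(A^{(c)}|B,A^{(<c)})-\nu L.
$$
The lemma follows from $H(T|E)=H(T|A)+H(A|E)-H(A|T,E)$. ∎

## Appendix D: Proof of Lemma 7

For a set $K$ of slots that depends on $\omega$,
$$
\mathbb E\hat h(K)\le H(K,W_K|E)\le\mathbb E\hat h(K)+Dn. \tag{23}
$$
The left inequality holds because specifying $K$ as well can only lower a probability. The right one follows by describing $K$ with $Dn$ bits and then its contents with code length $\hat h(K)$.

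To prove an inequality for all sets simultaneously, we apply (23) to the sets that violate it most at $\omega$. Recall that $un=\tau L$ and $n\le\nu L$.

*Submodularity.* Let $K,K'$ be the worst pair. Entropy conditioned on $(E,K,K')$ is submodular. By (23), the expected violation for $\hat h$ is $O(n)$, and so that for $h$ is $O(\nu/\tau)n$.

*Lower bound.* Put
$$
r_0(K)=\sum_\sigma\max_{c\in\sigma}|K\cap c|,
$$
where a color is identified with its set of slots. Fix a transversal $F$ and a set $K$ depending on $\omega$, and put $T=(K,W_K)$. Then $I(G^N;AT)\le Dn$. By Lemma 5 and $m\ge\nu^{-4}$, replacing $G^N$ by an independent copy changes $H(T|E)$ by $O(\nu L)$. After this replacement Lemma 6 applies.

By (10),
$$
I(T;A^{(c)}|B,A^{(<c)})\ge I(W^{(c)};A^{(c)}|B,A^{(<c)})-H(W^{(c)}|T)\ge\mathbb E|K\cap c|\,m\log q-\delta-O(\nu L).
$$
Hence
$$
H(K,W_K|E)\ge m\log q\;\mathbb E\Bigl[\theta(K)+\tau\sum_{c\in F}|K\cap c|\Bigr]-\delta-O(\nu L).
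$$
Take the worst $K$ for each $F$, and use (13) and (23). We obtain
$$
h(K)\ge r_0(K)-e_1\quad\text{for all }K,\qquad\mathbb Ee_1=O\Bigl(\frac{\varepsilon}{\xi\tau}\Bigr)n=O(\xi^{D+1})n. \tag{24}
$$

*Upper bound.* Fix a union $K_0$ of whole colors and a color $c$ outside it. Let $K'\subset c$ maximize $h(K_0\cup K')-r_0(K_0\cup K')$ at $\omega$.

Repeat the proof of (11), conditionally on $K'$. This time split the extra switches of $c$ into two families, those in $K'$ and the others. Let $\mathbf K$ be the resulting random visible set. The split does not change the means
$$
\mathbb E\theta(\mathbf K)=n\sum_{c'}\theta_{c'}z_{c'},\qquad\mathbb Er_0(\mathbf K)=n\sum_\sigma(1-\rho_\sigma).
$$
By (13) and (23), it follows that
$$
\mathbb E\bigl[h(\mathbf K)-r_0(\mathbf K)\bigr]\le O(\varepsilon/\tau)n.
$$
By (24), the quantity in brackets is at least $-e_1$ for every setting of the switches. One setting gives $\mathbf K=K_0\cup K'$: all main switches are off, and only the extra switches of $K_0$ and $K'$ are on. It is independent of $\omega$ and has probability at least $2^{-2D-1}\xi^D$. Therefore
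$$
h(K_0\cup K')\le r_0(K_0\cup K')+e_2\quad\text{for all }K'\subset c,\qquad\mathbb Ee_2=O(\xi)n. \tag{25}
$$

*Conclusion.* Taking $K_0$ empty in (25) and using submodularity over the $D$ colors gives $h(K)\le|K|$. Part 2 then follows from (24). Part 3 follows from (24) and (25).

For monotonicity, recall that every sort has at least two colors. By (24) and (25), removing slots of a single color from the set of all slots does not change $h$, up to the error. By submodularity, adding such slots to any set does not decrease $h$, up to the error. An arbitrary set can be added one color at a time.

Finally, $\mathbb E\hat h(\Gamma)=H(W_\Gamma|E)$ and $\mathbb E\theta(\Gamma)=n\sum_c\theta_cz_c$. So the bound on $\mathbb Eh(\Gamma)$ follows from (13). ∎
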